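# Selection and stability of the transition front in bi-stable nondegenerate chains: transient law and universality

Claude

*Autonomous unpublished manuscript*

We consider a chain with quartic nearest-neighbor coupling of strength $\beta$ and a bi-stable nondegenerate on-site potential $U$. Simulations of such chains settle on a narrow supersonic front with velocity proportional to $\Delta\sqrt\beta$, where $U(\Delta)=U(0)$. We treat the initial value problem for large $\beta$ and prove that this front is selected by the dynamics. As long as the strains in the tail stay below a fixed level, the displacement jump of a kink follows an explicit first-order equation, with an $O(1/\beta)$ remainder uniformly in time. The kink then converges exponentially to an exact traveling front. The equation has no fitted coefficient, and it yields the velocity, the transient length, an ignition threshold and a critical damping. For the Hamiltonian chain we prove the condition on the tail over distances of order $\beta$. With arbitrarily weak damping we prove nonlinear asymptotic stability of the front for all time, with no assumption on the later evolution of the tail.

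## 1. Introduction

A transition front in a bi-stable lattice is driven by the energy released at each site, and it is resisted by the waves it leaves behind. For linear coupling and piecewise parabolic wells this balance can be computed exactly [1, 2]. Existence of traveling waves has also been proved for some smooth potentials [3], and stability has been studied for damped chains [4]. Steady propagation is not guaranteed, since quasiperiodic and chaotic regimes occur as well [5].

Shiroky and Gendelman [6] found that a quartic term in the coupling changes the picture. The front becomes very narrow and fast. A model with one degree of freedom, multiplied by a fitted factor $1.33$, gives $V\approx0.58\,\Delta\sqrt\beta$ for several on-site potentials. The same authors later obtained the rule $U(\Delta)=U(0)$ from an energy balance, and considered other couplings and damping [7]. Proportionality between velocity and amplitude is known for kinks of the Fermi–Pasta–Ulam (FPU) chain [8]. An energy identity for steady dissipative fronts is given in [9]. Relaxation of supersonic crowdions to a unique velocity was seen numerically in [10].

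The analytic arguments in [6, 7, 9] assume steady propagation. They do not show that a disturbance approaches the steady front, and they do not describe the long transient reported in [6]. Rigorous stability theory is available for FPU solitary waves [11, 12] without a substrate, in the near-sonic limit [13], for the Toda chain [14], and in a high-energy limit [15]. Slow radiative decay in a random chain is studied in [16]. None of these results covers the present front.

Here we derive and justify an evolution law for the front, and prove that the steady front attracts. The exponential weights and the modulation scheme follow Friesecke and Pego [13]. Two auxiliary facts are needed, and both are proved below: linear stability of the kink of the purely quartic chain, and existence of the steady front. Our proof of the first uses a weight built from the wave itself, an idea inspired by Martel's work on generalized KdV equations [17].

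## 2. Description of the model and the case of the purely quartic chain

We take the chain of [6] on $n\in\mathbb Z$ and allow on-site damping $\xi\ge0$:

$$\varphi_n''+\xi\varphi_n'=r_{n-1}-r_n+\beta(r_{n-1}^3-r_n^3)-U'(\varphi_n),\qquad r_n=\varphi_n-\varphi_{n+1}.\tag{1}$$

The potential is $C^3$, has bounded second and third derivatives, and tends to $+\infty$ at both ends. Its only critical points are two nondegenerate minima, $U(0)=0$ and $U(\varphi^*)=-Q<0$ with $\varphi^*>0$, and a barrier between them. Thus $U$ has two positive zeros, $\Delta_0<\varphi^*<\Delta$.

Put $\varepsilon=1/\beta$ and $\nu=\xi\sqrt\beta$, and let $t$ be the physical time multiplied by $\sqrt\beta$. Then $z=(\varphi,p)$ satisfies

$$\dot\varphi_n=p_n,\qquad \dot p_n=r_{n-1}^3-r_n^3+\varepsilon\,[\,r_{n-1}-r_n-U'(\varphi_n)-\nu p_n\,].\tag{2}$$

States are compared in a norm attached to the front position $X$:

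$$\|z\|_X^2=\sum_n e^{2(n-X)}(\varphi_n^2+p_n^2).$$

### 2.1 The kink

For $\varepsilon=0$, the strain profile of a wave of unit speed solves

$$R=\Lambda*R^3,\qquad \Lambda(x)=\max(1-|x|,0).\tag{3}$$

**Lemma 1.** *Equation (3) has a smooth, positive, even, log-concave solution that decays faster than any exponential. Its logarithmic derivative $\rho=R'/R$ satisfies*

$$-\rho'\ge\tfrac34R^2.\tag{4}$$

*Proof.* We use the improvement map of [12] on the set of even log-concave $\phi\ge0$ with $\|\phi\|_{4/3}=1$. The positive form $\mathcal Q(\phi)=\int\phi\,(\Lambda*\phi)$ is bounded on this set. The map $\tilde\phi=(\Lambda*\phi)^3/\|\Lambda*\phi\|_4^3$ preserves the set, and

$$\mathcal Q(\phi)\le\|\Lambda*\phi\|_4=\int\tilde\phi\,(\Lambda*\phi)\le\sqrt{\mathcal Q(\phi)\mathcal Q(\tilde\phi)}.$$

So a maximizing sequence can be taken in the image of the map, where it is uniformly bounded and Lipschitz. Since $\mathcal Q(\phi)\le\|\phi\|_2^2\le\phi(0)^{2/3}$, the values $\phi(0)$ stay away from zero. Log-concavity then gives a common exponential majorant, and a subsequence converges to a maximizer. Equality in Hölder's inequality gives $\phi=\tilde\phi$, and rescaling gives $R$. Positivity and smoothness follow from (3), and so does the decay, because $R(x)\le R(x-1)^3$ for $x\ge1$.

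Put $F=R^3$ and $a=R(1)/R(0)$. If $R$ were constant on a maximal interval $[-T,T]$ with $T\ge1$, (3) would give $R(0)=F(0)>R(T)$. Hence $a<1$. Next,

$$R(0)=2\int_0^1(1-s)F(s)\,ds,\qquad R(1)=\int_0^1sF(s)\,ds+\int_0^1(1-s)F(1+s)\,ds.$$

On $s\ge0$, $F$ is nonincreasing and $F(1+s)\le a^3F(s)$. Therefore $2a\le1+a^3$. This gives $a\le(\sqrt5-1)/2$ and $a^3<1/4$.

Now let $x\le0$. Multiplying $R''=F(x+1)-2F+F(x-1)$ by $R'\ge0$ and integrating, we find

$$R'^2+R^4\ge2\int_{-\infty}^xF(s+1)R'(s)\,ds\ge R(x)F(x+1).$$

The last step uses that $F(s+1)/R(s)$ is nonincreasing, by (3) and log-concavity. Consequently

$$-R^2\rho'=R'^2-RR''\ge R^4-RF(x-1)\ge(1-a^3)R^4.$$

Evenness extends this to $x\ge0$. ∎

We fix such a profile and define

$$P(x)=\int_{x-1/2}^{x+1/2}F,\quad S(x)=\int_x^\infty P,\quad \kappa=\Big(\int R\Big)^{-1},\quad E=\frac34\int R^4,\quad \mu=\kappa^4E.$$

Note that $S(-\infty)=1/\kappa$ and $\int P^2=\int R^4=\frac43E$. The kink with position $X$ and displacement jump $D$ is the state

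$$\mathcal K(X,D):\qquad \varphi_n=cS(n-X),\quad p_n=c^2P(n-X),\quad c=\kappa D.$$

For $\varepsilon=0$ it travels with speed $c$ and has energy $\mu D^4$.

### 2.2 Linear stability of the kink

Take $c=1$ and $X=t$. Write $S_n=S(n-t)$, $P_n=P(n-t)$ and $R_n=R(n+\frac12-t)$. The linearized equation for $v=(q,\pi)$ is $\dot v=\mathcal Lv$, that is,

$$\dot q_n=\pi_n,\qquad\dot\pi_n=3R_{n-1}^2d_{n-1}-3R_n^2d_n,\qquad d_n=q_n-q_{n+1}.\tag{5}$$

Let $\Phi$ be its evolution operator. Translation and scaling give the solutions $e_1$ and $e_2+te_1$, where $e_1=(P_n,\dot P_n)$ and $e_2=(S_n,2P_n)$. The first variation of the energy,

$$\Omega(v)=\sum_n(P_n\pi_n-\dot P_nq_n),$$

is conserved by (5). It satisfies $\Omega(e_1)=0$ and $\Omega(e_2)=4E$.

**Lemma 2.** *There are bounded projections $\Pi(X)$ onto $\operatorname{span}(e_1,e_2)$ which commute with $\Phi$ and are 1-periodic up to the lattice shift. There are also constants $C_0,\sigma_0>0$ such that*

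$$\|\Phi(Y,X)v\|_Y\le C_0e^{-2\sigma_0(Y-X)}\|v\|_X\qquad\text{for }Y\ge X,\ \Pi(X)v=0.\tag{6}$$

*The $e_2$-component of $\Pi v$ is $\Omega(v)/4E$.*

*Proof. Step 1: reduction to Floquet solutions.* Let $\mathcal M$ be $\Phi(1,0)$ followed by the shift $v_n\mapsto v_{n+1}$. Since $R_n\to0$ as $|n|\to\infty$, $\mathcal M$ is a compact perturbation of the shifted free motion, whose spectral radius is $e^{-1}$. It therefore suffices to show that $\mathcal M$ has no eigenvalue $|\zeta|\ge1$ on $\ker\Omega/\mathbb Ce_1$. Then $\Pi$ comes from the spectral projection of the double eigenvalue 1. The last assertion holds because the conserved functional $\Omega$ vanishes on decaying solutions.

So let $v$ solve (5), with $\Omega(v)=0$ and $v_{n+1}(t+1)=\zeta v_n(t)$ modulo $e_1$. We must show that $v$ is a multiple of $e_1$.

*Step 2: a monotone functional.* We interlace particles and bonds:

$$\psi_{2n}=P_n,\quad\psi_{2n+1}=R_n^3,\qquad x_{2n}=q_n,\quad x_{2n+1}=\sum_{i>n}\pi_i,\qquad m_{2n}=1,\quad m_{2n+1}=\frac1{3R_n^2}.$$

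Both $\psi$ and $x$ satisfy $m_j\dot x_j=x_{j-1}-x_{j+1}$. Define

$$g_j=\frac{\dot\psi_j}{\psi_j},\quad w_j=\psi_j\psi_{j+1},\quad a_j=\frac{\psi_{j-1}\psi_{j+1}}{m_j},\quad\omega_j=\psi_{j+1}x_j-\psi_jx_{j+1},\quad Z_j=\sum_{i\ge j}\omega_i.$$

Summation by parts gives $\sum_j\omega_j=\Omega(v)=0$. Differentiation gives $\dot\omega_j=B_j-B_{j+1}$ with $B_j=(\psi_{j+1}x_{j-1}-\psi_{j-1}x_{j+1})/m_j$. Hence

$$\dot Z_j=B_j=a_j\Big(\frac{\omega_{j-1}}{w_{j-1}}+\frac{\omega_j}{w_j}\Big).\tag{7}$$

The kink energy in element $j$ is $b_jm_j\psi_j^2$, where $b_j=\frac12$ for even $j$ and $b_j=\frac34$ for odd $j$. Let $\mathcal E_j$ be the energy in all elements $i\le j$, so that $\dot{\mathcal E}_j=-w_j$. Put

$$\Gamma_j=\mathcal E_j/w_j,\qquad\gamma_j=a_j(\Gamma_j-\Gamma_{j-1}).$$

Substituting the definitions gives

$$\gamma_j=g_j\mathcal E_j+b_jw_j,\qquad\gamma_{j+1}=g_{j+1}\mathcal E_j+b_{j+1}w_j.\tag{8}$$

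It follows that $\dot\Gamma_j=\frac14-(\gamma_j+\gamma_{j+1})/w_j$. Combining this with (7), we obtain

$$\frac d{dt}\Big(\frac{\gamma_j}{a_j}|Z_j|^2\Big)=J_{j-1}-J_j+\gamma_j\Big(\frac{|\omega_j|^2}{w_j}-\frac{|\omega_{j-1}|^2}{w_{j-1}}\Big),\qquad J_j=\frac{\gamma_j|Z_{j+1}|^2+\gamma_{j+1}|Z_j|^2}{w_j}.$$

Let $\mathcal N=\sum_j\gamma_j|Z_j|^2/a_j$. Summation, which is justified in Step 4, yields

$$\mathcal N(1)-\mathcal N(0)=-\int_0^1\sum_j(\gamma_{j+1}-\gamma_j)\frac{|\omega_j|^2}{w_j}\,dt.\tag{9}$$

Step 3 shows that $0<\gamma_j<\gamma_{j+1}$. On the other hand $\mathcal N(1)=|\zeta|^2\mathcal N(0)\ge\mathcal N(0)$, since $\omega$ vanishes on $e_1$. So (9) forces $\omega\equiv0$, and $v$ is a multiple of $e_1$.

*Step 3: signs of the weights.* Let $j$ be odd, and measure time from the maximal compression of that bond. Then

$$\psi_j=F(t),\qquad\psi_{j-1}=P_-:=\int_t^{t+1}F,\qquad\psi_{j+1}=P_+:=\int_{t-1}^tF.$$

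Here $g_j=3\rho(t)$, while $g_{j-1}$ and $g_{j+1}$ are $F$-weighted averages of the decreasing function $3\rho$ over these two intervals. Thus $g_{j-1}\le g_j\le g_{j+1}$, and (8) gives $\gamma_j-\gamma_{j-1}\ge w_{j-1}/4>0$.

By (8), the remaining inequality $\gamma_{j+1}>\gamma_j$ is equivalent to

$$4G\mathcal E_j>FP_+,\qquad G:=g_{j+1}-g_j.\tag{10}$$

We have $4\mathcal E_j>R^4+2P_-^2$. Let $R_m$ be the maximum of $R$ on $[t-1,t]$. By (4), $-\rho'\ge\frac34F/R_m$ on that interval. Therefore

$$GP_+=3\int_{t-1}^t(-\rho'(s))\Big(\int_{t-1}^sF\Big)ds\ge\frac{9P_+^2}{8R_m}.\tag{11}$$

For $t\le0$ we have $R_m=R$, and (10) follows. For $t>0$ we have $P_+-P_-=R|\rho|$, and there are two cases.

- Suppose $P_-\le R|\rho|$. Since $R=\int_t^{t+1}P_+$ and $P_+$ is log-concave, $g_{j+1}\ge\rho$. Thus $GR\ge2R|\rho|\ge P_+$, which gives (10).
- Suppose $P_->R|\rho|$. Multiplying (4) by $|\rho|$ and integrating gives $\rho^2\ge\frac34(R(0)^2-R^2)$. Hence $4\mathcal E_j>R^2R(0)^2$, and (11) gives (10).

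Far behind the kink, $g_j$ and $g_{j+1}$ are negative. Log-concavity of $w_j(t)$ then gives $\Gamma_j\le1/|g_j+g_{j+1}|$. By (8), $|\gamma_j|\le2w_j\to0$ as $j\to-\infty$. The increasing sequence $\gamma_j$ is therefore positive.

*Step 4: convergence.* Let $0\le t\le1$. As $j\to-\infty$, $x_j$ grows at most exponentially. So $\omega_j$ and $Z_j=-\sum_{i<j}\omega_i$ decay faster than any exponential. There also $\gamma_j/a_j\le\Gamma_j\le C$ and $\gamma_j<\gamma_{j+1}\le w_j$. Thus the sum converges at $-\infty$ and the boundary terms vanish.

As $j\to+\infty$, we claim that

$$|x_j|\le C_\alpha\psi_j^\alpha\qquad\text{for every }\alpha<1.\tag{12}$$

The solutions $e_1$ and $e_2+te_1$ obey (12). After subtracting a combination of them, we may assume that the Floquet relation is exact. Let $d(t)$ be the strain perturbation of one bond, with time measured as in Step 3. It decays exponentially as $t\to-\infty$. Integrating (5) twice gives

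$$|d|\le C\,\mathcal T(R^2|d|),\qquad\mathcal T\phi(t)=\int_{-\infty}^{t+1}(t+1-s)\phi(s)\,ds.$$

For $t\le0$ we have $\mathcal TF=\sum_{i\ge0}(i+1)R(t-i)\le CR(t)$, and $\mathcal T$ of any positive power of $F$ is bounded. By Hölder's inequality, a bound $|d|\le CR^\alpha$ improves to $|d|\le CR^{\alpha'}$ for any $\alpha'<(2+\alpha)/3$. Starting from $\alpha=0$, we reach every $\alpha<1$.

Next we integrate $\dot x_j=3R^2d$ for the bond, and then the equation for the particle to its right. Log-concavity and Hölder's inequality give $\int_{-\infty}^tF^\alpha\le C\min(F^\alpha,P_+^{\alpha'})$ for $\alpha'<\alpha$ and $t\le0$. This proves (12), because the factor $|\zeta|^{j/2}$ is absorbed by lowering $\alpha$.

With $\alpha=3/4$ we get $|\omega_j|+|Z_j|+|Z_{j+1}|\le Cw_j^{3/4}$. Since $\gamma_j/a_j\le E/w_j$, the sum $\mathcal N$ converges. By (8), $\gamma_{j+1}\le E\dot w_j/w_j+w_j$. So the time integral of the boundary terms is at most $C\max_tw_j^{1/2}$, which tends to zero. ∎

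## 3. The chain with the on-site potential

A kink moves each particle from $0$ to $D$ and leaves it almost at rest. It therefore loses the energy $U(D)$ per site, together with the work of the damping. This suggests the law

$$\frac{d\bar D}{ds}=f(\bar D),\qquad f(D)=-\frac{U(D)}{4\mu D^3}-\frac{\nu}{3\kappa},\qquad s=\frac X\beta.\tag{13}$$

Let $D_*$ be a zero of $f$ with $\lambda:=-f'(D_*)>0$. Let $I\subset(0,\infty)$ be a compact interval that contains $D_*$ in its interior and contains no other zero. Without damping, $D_*=\Delta$, and $I$ can be any such interval in $(\Delta_0,\infty)$.

Put $\delta=\delta_0\min I$, where $\delta_0>0$ is an absolute constant fixed in the proof. The condition on the tail is

$$|r_n(t)|\le\delta\qquad\text{for all }n\le X(t)-L.\tag{W}$$

The positive constants $L,\eta_0,\beta_0,\sigma,C$ depend on $U,\nu,I$, but not on $\beta$. A subscript $\beta$ marks constants that may depend on $\beta$.

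**Theorem 1 (evolution law).** *Let $\beta\ge\beta_0$ and $D_0\in I$. Let $z(0)$ be bounded, with $\eta=\|z(0)-\mathcal K(0,D_0)\|_0\le\eta_0$. Let $\bar D$ solve (13) with $\bar D(0)=D_0$. There are $C^1$ functions $X(t),D(t)$, with $|X(0)|\le C\eta$, such that as long as (W) holds,*

$$\|z-\mathcal K(X,D)\|_X+|\dot X-\kappa D|\le C(\eta e^{-\sigma X}+\varepsilon),\qquad|D-\bar D(\varepsilon X)|\le C(\eta e^{-\sigma\varepsilon X}+\varepsilon).\tag{14}$$

**Theorem 2 (selected front).** *For $\beta\ge\beta_0$, Eq. (2) has a bounded traveling front $z^*$, $\varphi_n^*=y(t-n\tau)$, with $y(-\infty)=0$ and physical velocity*

$$V=\kappa D_*\sqrt\beta\,\big(1+O(1/\beta)\big).\tag{15}$$

*Every solution of Theorem 1 that obeys (W) for all $t\ge0$ satisfies, for some $t_\infty$,*

$$\|z(t)-z^*(t-t_\infty)\|_{X(t)}\le C_\beta\,e^{-(\lambda\varepsilon-C\varepsilon^2)X(t)}.\tag{16}$$

*If $\nu>0$, then $y(+\infty)=\varphi^*$. If $\nu=0$, particles more than $C\ln\beta$ sites behind the front satisfy $\frac12\varphi_n'^2+U(\varphi_n)=O(1/\beta)$ in physical units.*

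For $\nu=0$, let $H$ be the conserved energy

$$H=\sum_n\Big[\tfrac12p_n^2+\tfrac14r_n^4+\tfrac\varepsilon2r_n^2+\varepsilon\big(U(\varphi_n)+Q\,\mathbf 1_{n\le0}\big)\Big].$$

**Theorem 3 (validity of the tail condition).**

*(a) Let $\nu=0$. Suppose that the data of Theorem 1 satisfy*

$$H-\mu D_0^4+\int_0^{s_1}\big(U(\bar D)+Q\big)\,ds\le\delta^4/8.\tag{17}$$

*Then (W), and hence (14), holds until $X=s_1\beta$.*

*(b) Let $\nu>0$ and $\beta\ge\beta_0$. Suppose that $z(0)-z^*(0)$ has size at most $\eta\le\eta_\beta$ both in $\ell^2$ and in $\|\cdot\|_0$. Then (W) holds for all $t\ge0$, and*

$$\|z(t)-z^*(t-t_\infty)\|_{\ell^2}\le C_\beta\,\eta\,e^{-\sigma_\beta t},\qquad|t_\infty|\le C_\beta\eta.$$

### 3.1 Reduced model of the transition front

We now prove Theorem 1. Let $D$ range over a slightly larger interval $I'$ with the same properties and with $\min I'\ge\frac12\min I$.

*Modified chain.* In the bonds $n\le X-L$, replace the force $r^3$ by $\int_0^r3\min(s^2,\delta^2)\,ds$. Denote the resulting nonlinear force in bond $n$ by $\hat F_n(r)$. Choose $L$ so large that the kink strain is at most $\delta/4$ for $n\le X-L+1$. Two further lower bounds on $L$, depending only on $I$, appear below. In a small tube around the kinks, a bond has strain below $\delta$ when its force law switches. The modified system is therefore continuous in $X$.

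We construct a global solution of this system. The true solution solves the same equations while (W) holds, so by uniqueness the two coincide during that time.

*Modulation equations.* Write

$$\varphi_n=c(S_n+q_n),\qquad p_n=c^2(P_n+\pi_n),\qquad c=\kappa D,$$

with the kink centered at $X$. The implicit function theorem fixes the initial $X$ and $D$ so that $\Pi(X)v=0$ and $\|v\|_X\le C\eta$. Take $X$ as the independent variable, and set

$$dt/dX=(1+\ell)/c,\qquad dD/dX=kD.$$

With $A=\operatorname{diag}(1,2)$, Eq. (2) becomes

$$\frac{dv}{dX}=\mathcal Lv+h+\ell(e_1+\mathcal Lv+h)-k(e_2+Av),\qquad h=(0,\ N_{n-1}-N_n+\varepsilon\mathcal G_n).\tag{18}$$

Here

$$N_n=c^{-3}\hat F_n\big(c(R_n+d_n)\big)-R_n^3-3R_n^2d_n,\qquad\mathcal G_n=c^{-3}\big[r_{n-1}-r_n-U'(\varphi_n)-\nu p_n\big].$$

The constraint $\Pi v=0$ is preserved when $\Pi(dv/dX-\mathcal Lv)=0$. This is a linear $2\times2$ system for $(\ell,-k)$, with matrix close to the identity.

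*Estimates.* Put $\varsigma=\varepsilon+\|v\|_X$. Directly from the definition of $N_n$,

$$|\partial N_n/\partial d_n|\le\min(\theta,C|d_n|),\qquad|\partial N_n/\partial c|\le C\min(|d_n|,d_n^2).$$

In the tail we can take $\theta=12\delta_0^2/\kappa^2$. Elsewhere the same bound holds if the tube is narrow enough. The $c$-derivative vanishes unless $|r_n|>\delta$ in the tail, which requires $|d_n|\ge\delta/2c$.

The term $\mathcal G$ is bounded and Lipschitz in the weighted norm, because $U'(0)=0$ and $U''$ is bounded. Consequently $\ell$ and $k$ are $O(\varsigma)$, with Lipschitz constants $O(1)$ in $v$ and $O(\varsigma)$ in $D$.

Equation (18) takes the form $dv/dX=\mathcal Lv+\mathcal H$, where $\mathcal H=(1-\Pi)[h+\ell(\mathcal Lv+h)-kAv]$ obeys

$$\|\mathcal H\|_X\le(C_1\theta+C\varsigma)\|v\|_X+C\varepsilon,\qquad\operatorname{Lip}_v\mathcal H\le C_1\theta+C\varsigma,\qquad\operatorname{Lip}_D\mathcal H\le C\varsigma.\tag{19}$$

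The constant $C_1$ is absolute.

Applying $\Omega$ to the constraint gives

$$4Ek=\Omega\big(h+\ell(\mathcal Lv+h)-kAv\big).$$

The coefficients of $\Omega$ decay faster than any exponential. So $N$ contributes only quadratically, and

$$\frac{dD}{dX}=\varepsilon f_1(X,D)+\mathcal R,\qquad f_1=\frac D{4E}\sum_nP_n\mathcal G_n\Big|_{v=0},$$

$$|\mathcal R|+\operatorname{Lip}_D\mathcal R\le C\varsigma^2,\qquad\operatorname{Lip}_v\mathcal R\le C\varsigma.\tag{20}$$

*Averaging.* The function $f_1$ is 1-periodic in $X$ and $C^2$ in $D$. Averaging over $X$ turns the sum into an integral. The linear coupling drops out by parity, and

$$\int P\,U'(cS)\,dx=\frac{U(D)}c,\qquad\int P^2dx=\frac43E.$$

The mean of $f_1$ is therefore exactly $f(D)$. The corrected jump

$$\tilde D=D-\varepsilon\int_0^X\big(f_1(Y,D)-f(D)\big)\,dY=D+O(\varepsilon)$$

satisfies

$$d\tilde D/dX=\varepsilon f(\tilde D)+\tilde{\mathcal R},\tag{21}$$

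where $\tilde{\mathcal R}$ again obeys (20).

*Conclusion.* On $\ker\Pi(X)$ we use the equivalent norm

$$|v|=\sup_{Y\ge X}e^{2\sigma_0(Y-X)}\|\Phi(Y,X)v\|_Y,$$

in which the linear flow contracts at rate $2\sigma_0$. Choose $\delta_0$, then the tube radius, then $\varepsilon$, small enough. By (19), in the sense of Dini derivatives,

$$d|v|/dX\le-\sigma_0|v|+C\varepsilon.\tag{22}$$

This gives the first estimate in (14). It also gives $|\tilde{\mathcal R}|\le C(\eta^2e^{-2\sigma_0X}+\varepsilon^2)$.

All solutions of (13) in $I'$ converge uniformly to $D_*$. Hence, for $0<\sigma<\min(\lambda,\sigma_0)$,

$$\partial\bar D(s)/\partial D_0=\exp\int_0^sf'(\bar D)\le Ce^{-\sigma s}.$$

Nonlinear variation of constants in (21) now gives the second estimate in (14). These bounds keep the solution inside the tube and inside $I'$ for all $X$. ∎

The stable zero was used only in the last step. For any compact $I\subset(0,\infty)$, the law (13) therefore holds under (W), with error $O(\eta+\varepsilon)$, on any bounded range of $s$ in which $\bar D$ stays in $I$.

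### 3.2 The steady front and its oscillatory tail

We turn to Theorem 2. By (21) and (22), for suitable $K_1$ and $K_2$ the box

$$|v|\le K_1\varepsilon,\qquad|\tilde D-D_*|\le K_2\varepsilon$$

is forward invariant, and every solution of Section 3.1 enters it. For two solutions in the box, put $u_1=|\tilde D^{(1)}-\tilde D^{(2)}|$ and $u_2=|v^{(1)}-v^{(2)}|$, evaluated at the same $X$. By (19)–(21),

$$\frac{du_1}{dX}\le-(\lambda\varepsilon-C\varepsilon^2)u_1+C\varepsilon u_2,\qquad\frac{du_2}{dX}\le-\sigma_0u_2+C\varepsilon u_1.$$

Hence $u_1+(2C/\sigma_0)\varepsilon u_2$ decays at a rate of at least $\lambda\varepsilon-C'\varepsilon^2$.

Advancing $X$ by one and shifting back is thus a contraction of the box. Its fixed point lies in the interior if the $K_i$ are large enough. It gives a traveling wave $\varphi_n=y(t-n\tau)$ with

$$\tau=\int_0^1\frac{1+\ell}c\,dX=\frac1{\kappa D_*}+O(\varepsilon).$$

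This is (15). The difference between the values of $dt/dX$ on two solutions is $O(u_1+u_2)$. Their time lag therefore converges at the same rate, which gives (16).

It remains to show that this wave solves the unmodified chain. Let $\mathsf F(t)$ and $\mathsf W(t)\ge0$ be the total force and energy of bond 0, whose strain is $r=y(t)-y(t-\tau)$. Multiplying the equation of particle 0 by $\dot y$ and integrating gives

$$\tfrac12\dot y^2+\varepsilon U(y)+\mathsf W+\varepsilon\nu\int_{-\infty}^t\dot y^2=\int_t^{t+\tau}\mathsf F(s)\,\dot y(s-\tau)\,ds.\tag{23}$$

Let $t_L$ be the time at which $X=L$. After this time $|\mathsf F|\le4\delta^2|r|$, provided $\varepsilon\le\delta^2$. Let $M_j$ be the maximum of $\dot y^2$ on $[t_L+(j-1)\tau,\ t_L+j\tau]$. Then (23) yields

$$M_j\le2\varepsilon Q+\vartheta\max(M_{j-1},M_j,M_{j+1}),\qquad j\ge1,\qquad\vartheta=8\delta^2\tau^2.$$

We take $\delta_0$ so small that $\vartheta\le e^{-3}$. The weighted norm gives $M_j\le Ce^{2j}$. Iterating the inequality therefore gives

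$$M_j\le4\varepsilon Q+\vartheta^jM_0.$$

For large $L$ and small $\varepsilon$, closeness to the kink gives $\tau\sqrt{M_0}\le\delta/4$ and $y(t_L)\ge\frac34D_*$. Thus $|r|\le\delta/2$ for all $t\ge t_L$, and the modification is never active.

For $j\ge C\ln\beta$ we have $\dot y=O(\varepsilon^{1/2})$, $\mathsf F=O(\varepsilon^{3/2})$ and $\mathsf W=O(\varepsilon^2)$. Equation (23) then reads

$$\tfrac12\dot y^2+\varepsilon U(y)+\varepsilon\nu\int_{-\infty}^t\dot y^2=O(\varepsilon^2).$$

This is the stated tail relation for $\nu=0$.

Between $t_L$ and the start of this regime, $y$ changes by at most $\delta/4+o(1)$. So $y$ is trapped in the component of $\{U\le C\varepsilon\}$ that contains $[\Delta_0,\Delta]$. If $\nu>0$, then $\dot y\in L^2$, and the differentiated equation of motion gives $\dot y\in H^2$. Hence $\dot y$, $\ddot y$ and $U'(y)$ tend to zero, and $y\to\varphi^*$. ∎

### 3.3 Control of the tail

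*Proof of Theorem 3(a).* Choose $L$ so that the kink energy in $n\le X-L$ is below $\delta^4/32$. While (W) holds, (14) bounds the kinetic and quartic energy in $n>X-L$ from below by

$$\mu\bar D^4-\delta^4/32-C(\eta+\varepsilon).$$

The on-site part of $H$ is at least $-\varepsilon Q(X+C)$. Indeed, $U\ge-Q$ everywhere, and $U(\varphi_n)\ge0$ for $n>X+C$. By (13), $\mu\bar D(s)^4=\mu D_0^4-\int_0^sU(\bar D)$. Conservation of $H$ and (17) now give

$$\frac14\sum_{n\le X-L}r_n^4\le\frac{\delta^4}8+\frac{\delta^4}{32}+C(\eta+\varepsilon)<\frac{\delta^4}5.$$

So (W) holds with a strict margin and continues until $X=s_1\beta$. ∎

Data with small $H-\mu D_0^4$ exist for large $\beta$. It is enough to bend the plateau of the kink slowly to $\varphi^*$, far behind the front.

For $D_0\le\Delta$ we have $U(\bar D)\le0$, so (17) allows $s_1$ of order $\delta^4/Q$. If $Q\to0$ with the position and curvature of the stable well fixed, then $\lambda$ is of order $\sqrt Q$. The interval then covers about $Q^{-1/2}$ relaxation lengths. For a small energy effect, selection in the Hamiltonian chain is thus proved over arbitrarily many relaxation lengths.

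*Proof of Theorem 3(b).* The data lie in the box of Section 3.2. The contraction gives $|t_\infty|\le C_\beta\eta$. While (W) holds, it also shows that $u=\varphi-\varphi^*(\cdot-t_\infty)$ satisfies

$$\|(u,\dot u)\|_X\le C_\beta\,\eta\,e^{-\sigma't}$$

for some $\sigma'>0$. Since $\dot y\in H^2$, the initial $\ell^2$ norm of $(u,\dot u)$ is at most $C_\beta\eta$. Write the equation for $u$ as

$$\ddot u_n+\varepsilon\nu\dot u_n+\varepsilon U''(\varphi^*)u_n-\varepsilon(u_{n+1}-2u_n+u_{n-1})=\mathcal B_n,$$

where $U''$ is evaluated at the stable minimum. The left side generates an exponentially decaying semigroup on $\ell^2\times\ell^2$, because $\nu>0$ and this curvature is positive.

Fix any $\theta'>0$. The front tends to the stable minimum, so there are $L_1$ and $\eta_1$ such that

$$\|\mathcal B\|_{\ell^2}\le\theta'\|u\|_{\ell^2}+Ce^{L_1}\|(u,\dot u)\|_X\qquad\text{whenever }\|u\|_{\ell^2}\le\eta_1.$$

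The first term bounds the sites $n\le X-L_1$, and the second bounds the rest. For small $\theta'$, Duhamel's formula and Gronwall's inequality give the asserted decay.

The tail strain of $z^*$ is at most $\delta/2$. For small $\eta$, the decay estimate therefore preserves both (W) and $\|u\|_{\ell^2}\le\eta_1$ with a strict margin. Both hold for all time. ∎

## 4. Concluding remarks

The scaling law of [6] is the stable equilibrium of Eq. (13). For the Hamiltonian chain, the velocity and the relaxation length and time of that equation are

$$V\simeq\kappa\Delta\sqrt\beta,\qquad n_{\rm rel}=\frac{4\mu\beta\Delta^3}{U'(\Delta)},\qquad t_{\rm rel}=\frac{4\mu\sqrt\beta\,\Delta^2}{\kappa\,U'(\Delta)}.$$

The constants $\kappa$ and $\mu$ are determined by (3) alone. As a rough, non-rigorous check, replacing $\Lambda$ by a Gaussian of the same variance gives $\kappa\approx(2/\pi\sqrt3)^{1/2}\approx0.61$, compared with the fitted $0.58$.

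The steady velocity is universal, since to leading order it depends on $U$ only through $\Delta$. The transient is model dependent, since it involves $U$ along the whole path of $\bar D$. The inner zero $\Delta_0$ is an ignition threshold: under (W), kinks above it approach the front and kinks below it lose amplitude. With damping, (13) has an equilibrium only if

$$\xi\le\frac{3\kappa}{4\mu\sqrt\beta}\,\max_{D>0}\frac{-U(D)}{D^3}.$$

Several limitations remain. We have not proved (W) for all time for perturbed fronts of the Hamiltonian chain. The weighted norm does not see a fast pulse far behind the front, and energy conservation alone does not rule out its formation in a long tail. The size of the neighborhood in Theorem 3(b) depends on $\beta$ and $\nu$. The initial state must be near a kink, so the formation of that kink from a single impulse is not covered. The threshold $\beta_0$ is not computed. Finally, the cusp of the bi-parabolic potential must be rounded and polynomial potentials must be modified at infinity, although neither change affects (15).

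## References

1. W. Atkinson, N. Cabrera, Phys. Rev. 138, A763 (1965).
2. O. Kresse, L. Truskinovsky, J. Mech. Phys. Solids 51, 1305 (2003).
3. B. Buffoni, H. Schwetlick, J. Zimmer, arXiv:1607.08534.
4. A. Carpio, arXiv:nlin/0404044.
5. I. B. Shiroky, O. V. Gendelman, arXiv:1710.09201.
6. I. B. Shiroky, O. V. Gendelman, arXiv:1703.02012.
7. I. B. Shiroky, O. V. Gendelman, arXiv:1705.05555.
8. Yu. A. Kosevich, R. Khomeriki, S. Ruffo, Europhys. Lett. 66, 21 (2004).
9. N. Nadkarni, C. Daraio, R. Abeyaratne, D. M. Kochmann, Phys. Rev. B 93, 104109 (2016).
10. J. F. R. Archilla, Yu. A. Kosevich, N. Jiménez, V. J. Sánchez-Morcillo, L. M. García-Raffi, arXiv:1406.4085 and arXiv:1505.00900.
11. G. Friesecke, J. A. D. Wattis, Commun. Math. Phys. 161, 391 (1994).
12. M. Herrmann, Proc. R. Soc. Edinburgh A 140, 753 (2010).
13. G. Friesecke, R. L. Pego, Nonlinearity 15, 1343 (2002); 17, 207 and 229 (2004).
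14. T. Mizumachi, R. L. Pego, Nonlinearity 21, 2099 (2008).
15. M. Herrmann, K. Matthies, arXiv:1709.00948.
16. H. J. Hupkes, J. A. McGinnis, R. W. S. Westdorp, J. D. Wright, arXiv:2509.20165.
17. Y. Martel, SIAM J. Math. Anal. 38, 759 (2006).
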